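\documentclass[reqno,12pt]{amsart}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\rs}{r^*}
\newcommand{\cG}{\mathcal G}

\title[Restricted size Ramsey number for even cycles]{On the restricted size Ramsey number\\ for a cycle and a shorter even cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\rs(C_n,C_k)$ be the least size of a graph $G$ of order $r(C_n,C_k)$ with $G\to(C_n,C_k)$. \L uczak, Polcyn, and Rahimi found this number for large $n$ and odd $k\le n$. We treat even $k\le n$. For $k\ge C\sqrt{n\log n}$ we find the exact value, except that for odd $n=3k/2+1$ we find only its asymptotics. In particular, for even $n$,
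$$\rs(C_n,C_k)=\lceil (k+6)(2n+k-2)/8\rceil\,.$$
This formula is false for $k\le\sqrt n$, but stays asymptotically correct as long as $k/\log^3n\to\infty$. For every fixed even $k$ we show that $\rs(C_n,C_k)=\Theta(n\log n)$, which disproves a conjecture on $\rs(C_n,C_4)$.
\end{abstract}

\maketitle

\section{Introduction}

We write $G\to(H_1,H_2)$ when each red-blue coloring of the edges of $G$ contains a red $H_1$ or a blue $H_2$. The least order of such a graph $G$ is the Ramsey number $r(H_1,H_2)$, and the least size is the size Ramsey number. The restricted size Ramsey number $\rs(H_1,H_2)$ is the least size of such a graph among those of order exactly $r(H_1,H_2)$.

Ramsey numbers for pairs of cycles were found by Rosta~\cite{R} and by Faudree and Schelp~\cite{FS}. If $k$ is even, $4\le k\le n$, and $n\ge5$, then
\begin{equation}\label{eq:R}
r(C_n,C_k)=\begin{cases}n+k/2-1&\text{for even $n$,}\\ \max\{n+k/2-1,\,2k-1\}&\text{for odd $n$.}\end{cases}
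\end{equation}
The diagonal size Ramsey numbers of paths and cycles are linear, by results of Beck~\cite{B} and of Haxell, Kohayakawa, and \L uczak~\cite{HKL}. Ara\'ujo, Pavez-Sign\'e, and Sanhueza-Matamala~\cite{A} studied how many vertices beyond $r(C_n,C_n)$ a random host graph needs. Restricted size Ramsey numbers of cycles versus $P_3$ and versus $2K_2$ are considered in~\cite{CD,Dz}.

The work closest to ours is that of \L uczak, Polcyn, and Rahimi~\cite{LPR}, who proved that $\rs(C_n,C_k)=\lceil(n+1)(2n-1)/2\rceil$ for large $n$ and odd $k\le n$. They asked what happens when $k$ is even, and we know of no later progress on this question. Our first result answers it when $k$ is not too small.

\begin{theorem}\label{thm:exact}
There are constants $C$ and $n_0$ such that for $n\ge n_0$ and even $k$ with $C\sqrt{n\log n}\le k\le n$,
$$\rs(C_n,C_k)=\begin{cases}
\lceil (k+6)(2n+k-2)/8\rceil&\text{if $n$ is even or $n\ge 3k/2+2$,}\\
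\lceil (k+1)(2k-1)/2\rceil&\text{if $n$ is odd and $n\le 3k/2$,}\\
(2-\sqrt2+o(1))k^2&\text{if $n$ is odd and $n=3k/2+1$.}
\end{cases}$$
On the other hand, for $n\ge n_0$ and even $k$ with $4\le k\le\sqrt n$, the number $\rs(C_n,C_k)$ is strictly larger than the first of these expressions.
\end{theorem}

Together with~\cite{LPR}, this settles the diagonal case for all large $n$. The next two theorems deal with shorter cycles. All logarithms are natural.

\begin{theorem}\label{thm:asym}
If $k=k(n)$ is even, $k=o(n)$, and $k/\log^3n\to\infty$, then $\rs(C_n,C_k)=(1/4+o(1))kn$.
\end{theorem}

\begin{theorem}\label{thm:log}
There are constants $C$ and $n_0$ such that for $n\ge n_0$ and even $k$ with $4\le k\le n$,
$$\max\Big\{\frac{kn}4,\ \frac n2\log\frac{2n}k\Big\}\le\rs(C_n,C_k)\le Ckn\log\frac{2n}k\,.$$
In particular, $\rs(C_n,C_k)=\Theta(n\log n)$ for each fixed even $k$.
\end{theorem}

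The paper is arranged as follows. Section~\ref{sec:main} contains the lower bounds and reduces the theorems to three lemmata on host graphs. In Section~\ref{sec:tools} we develop two ways of finding cycles, and in Section~\ref{sec:G} we construct host graphs with prescribed degrees. The three lemmata are proved in Sections~\ref{sec:hub}, \ref{sec:sparse}, and~\ref{sec:dense}.

Let us add a few comments. The arXiv version of~\cite{LPR} conjectures that $\rs(C_n,C_4)=n^{1/2+o(1)}$. A graph containing $C_n$ has at least $n$ edges, so presumably the average degree is meant, that is, $n^{3/2+o(1)}$ edges. Theorem~\ref{thm:log} shows that the optimal average degree is only logarithmic.

For $k$ linear in $n$ we follow the plan of~\cite{LPR}: a quasi-random host, the Regularity Lemma, and an analysis of vertices with unusual neighborhoods. For smaller $k$ we use instead the Hamiltonicity of expanders, due to Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy, and Sudakov~\cite{DMMPS}.

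Some questions remain open. We locate the value of $k$ at which the exact formula starts to hold only up to a factor $O(\sqrt{\log n})$, and we have no exact value for odd $n=3k/2+1$. When $k\to\infty$ and $k=O(\log^3n)$, we do not know the order of $\rs(C_n,C_k)$; here our bounds differ by a factor $O(\min\{k,\log n\})$.

\section{Proof of Theorems~\ref{thm:exact}--\ref{thm:log}}\label{sec:main}

Throughout the paper $n$ is large, $k=2t$, and $N=r(C_n,C_{2t})$. Host graphs have vertex set $V$, where $|V|=N$. A coloring is \emph{bad} if it has no red $C_n$ and no blue $C_{2t}$. We write $\Gamma(v)$ for the neighborhood of $v$, $\Gamma(Y)$ for the set of vertices outside $Y$ with a neighbor in $Y$, and $\Gamma[Y]=Y\cup\Gamma(Y)$. A graph is \emph{almost $d$-regular} if all its degrees equal $d$, except possibly one which equals $d+1$. On $N$ vertices such a graph has $\lceil dN/2\rceil$ edges.

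The upper bounds come from the following three results.

\begin{lemma}\label{l:hub}
There is $c>0$ such that for $2\le t\le cn$ some graph $G$ on $N$ vertices with $O(nt\log(n/t))$ edges satisfies $G\to(C_n,C_{2t})$. If moreover $t/\log^3n\to\infty$, there is such a graph with $(1/2+o(1))tN$ edges.
\end{lemma}

\begin{lemma}\label{l:sparse}
There are $c,C>0$ such that for $C\sqrt{n\log n}\le t\le cn$ some almost $(t+3)$-regular graph $G$ on $N$ vertices satisfies $G\to(C_n,C_{2t})$.
\end{lemma}

\begin{lemma}\label{l:dense}
Fix $c>0$ and $0<\eps<0.1$, and let $cn\le t\le n/2$. Put $d=t+3$ if $n$ is even or $n\ge3t+2$. For odd $n$, put $d=2t+1$ if $n\le3t$, and $d=\lceil(1-1/\sqrt2+\eps)N\rceil$ if $n=3t+1$. Then some almost $d$-regular graph $G$ on $N$ vertices satisfies $G\to(C_n,C_{2t})$.
\end{lemma}

The lower bounds are collected in one statement.

\begin{lemma}\label{l:lower}
Let $G$ have $N$ vertices and $G\to(C_n,C_{2t})$.
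\begin{enumerate}[label=\upshape(\roman*)]
\item If $N=n+t-1$, then $\delta(G)\ge t+3$.
\item If $N=n+t-1$, then $e(G)\ge\frac N2\log\frac Nt$.
\item If $2t\le\sqrt n$, then $G$ is not almost $(t+3)$-regular.
\item If $n$ is odd and $N=4t-1$, then $\delta(G)\ge2t+1$.
\item If $n$ is odd and $N=4t$, then $e(G)\ge(1-1/\sqrt2)N^2/2-N/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $\deg s\le t+2$. Choose a set $X\not\ni s$ of $t-1$ vertices and three further vertices $x,y,z\ne s$ so that $\Gamma(s)\subseteq X\cup\{x,y,z\}$. Let $W=V\setminus(X\cup\{s\})$. Color red the edges inside $W$, the edges between $x$ and $X$, and the edge $sz$ if it is present. Color all other edges blue. Vertices outside $W$ have red degree at most one and $|W|=n-1$, so there is no red $C_n$. A blue cycle avoids $x$, so $sy$ is the only edge disjoint from $X$ that it can use. Its length is therefore at most $2(t-1)+1$, and the coloring is bad.

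(ii) For $S\subseteq V$ let $T(S)$ be the set of all vertices with at least two neighbors in $S$. Whenever a vertex $w$ has exactly one neighbor $v$ in $S$, color $wv$ blue and direct it from $w$ to $v$. Color the remaining edges red. No vertex is the tail of two blue edges. So a blue cycle would be directed, hence contained in $S$, and then its vertices would have two neighbors in $S$. Thus there are no blue cycles, and there is a red $C_n$. It contains at least $|S|-t+1$ vertices of $S$, and their successors on it lie in $T(S)$. Hence $|T(S)|\ge|S|-t$ for every $S$.

Give the vertices independent labels, uniform in $[0,1]$, and let $S$ consist of those with label at most $p$. If $\xi_w$ is the second smallest label in $\Gamma(w)$, then taking expectations gives $\sum_w\Pr(\xi_w\le p)\ge pN-t$. Since $\mathbb E(1/\xi_w)=\deg w$, we get
$$2e(G)-N=\sum_w\int_0^1\frac{\Pr(\xi_w\le p)}{p^2}\,dp\ge\int_{t/N}^1\frac{pN-t}{p^2}\,dp\ge N\log\frac Nt-N\,.$$
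(Summing over scales in this way is familiar from lower bounds for superconcentrators, cf.~\cite{P}.)

(iii) Otherwise at most $1+(t+4)^2\le n$ vertices are within distance two of a given vertex $s$, so there is a set $X$ of $t-1$ vertices at distance at least three from $s$. Color blue the edges meeting $X\cup\{s\}$ and color the others red. The blue component of $s$ is a star, so blue cycles have length at most $2t-2$. The red edges lie within $n-1$ vertices, so the coloring is bad.

(iv) Here we use the coloring from~\cite{LPR}. If $\deg s\le2t$, take a set $V'\not\ni s$ of $2t-1$ vertices containing all neighbors of $s$ but at most one. Color the edges between $V'$ and $V\setminus V'$ red and the others blue. This coloring is bad.

(v) If $|\Gamma(u)\cup\Gamma(v)|\le 2t-1$ for some $u\ne v$, take a set $V'$ of $2t-1$ vertices which avoids $u,v$ and contains all their other neighbors, and color as in~(iv). Neither $u$ nor $v$ lies on a blue cycle, so the coloring is bad. Thus each pair of vertices has at most $N/2$ common non-neighbors, and
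$$\sum_w\binom{N-\deg w}2\le\frac N2\binom N2\,.$$
By convexity the average degree is at least $(1-1/\sqrt2)N-1$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:exact}--\ref{thm:log}]
By~\eqref{eq:R}, in the three cases of Theorem~\ref{thm:exact} the number $N$ equals $n+t-1$, $4t-1$, and $4t$, respectively. Also $(t+3)(n+t-1)/2=(k+6)(2n+k-2)/8$. So Theorem~\ref{thm:exact} follows from Lemmata~\ref{l:sparse} and~\ref{l:dense}, where $\eps$ is arbitrarily small, and from Lemma~\ref{l:lower}(i), (iii)--(v). Theorem~\ref{thm:asym} follows from Lemmata~\ref{l:hub} and~\ref{l:lower}(i). The lower bound in Theorem~\ref{thm:log} is given by Lemma~\ref{l:lower}(i), (ii) if $N=n+t-1$, and by Lemma~\ref{l:lower}(iv) otherwise. The upper bound is given by Lemma~\ref{l:hub} if $t\le cn$, and by the complete graph otherwise.
\end{proof}

\section{Red and blue cycles}\label{sec:tools}

An \emph{$h$-hole} is a pair of disjoint sets of at least $h$ vertices each, with no edge between them. We use the following result~\cite[Theorems~1.4 and~7.1]{DMMPS}.

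\begin{theorem}\label{thm:exp}
There is an integer $\kappa\ge2$ with the following property. If a graph on $M\ge3$ vertices has no $M/(2\kappa)$-hole, and $|\Gamma(Y)|\ge\kappa|Y|$ whenever $|Y|<M/(2\kappa)$, then it is hamiltonian, and any two of its vertices are joined by a Hamilton path.
\end{theorem}

To apply it, it suffices to find $h\le M/(4\kappa)$ such that there is no $h$-hole and $|\Gamma(Y)|\ge\kappa|Y|$ for $|Y|\le h$. Indeed, if $h<|Y|<M/(2\kappa)$, then $|\Gamma(Y)|>M-|Y|-h\ge M/2$. From now on
$$\Lambda=2\kappa+2,\qquad\beta=1/(100\Lambda)\,.$$

The first lemma says that a bad coloring of a suitable graph has about $t$ vertices which are almost cut off in red. Discarding a set which fails to expand is a standard device, and the use of submodularity goes back to Friedman and Pippenger~\cite{FP}.

\begin{lemma}\label{l:red}
Let $N=n+t-1$ and $t\le\beta N$, and let $K\ge0$ be an integer. Suppose that a graph $G$ on $N$ vertices has the following properties.
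\begin{enumerate}[label=\upshape(S\arabic*)]
\item The edges between any two disjoint sets of at least $\beta N$ vertices contain $C_{2t}$.
\item If $X\subseteq Z$, $t+K\le|X|\le\beta N$, and $|Z|\le\Lambda|X|$, then the edges between $X$ and $V\setminus Z$ contain $C_{2t}$.
\end{enumerate}
Then for each bad coloring of $G$ there is a set $X$ with $t\le|X|<t+K$, each vertex of which has at most $(\Lambda+1)K$ red neighbors outside $X$, and at most one if $|X|=t$. In particular, if $K=0$, then $G\to(C_n,C_{2t})$.
\end{lemma}

\begin{proof}
In this proof neighborhoods are taken in the red graph. Put $h=\beta N$. By (S1) the red graph has no $h$-hole, so
\begin{equation}\label{eq:big}
|\Gamma[Y]|>N-h>2\Lambda h+h\qquad\text{whenever }|Y|\ge h\,.
\end{equation}
Choose $X$ maximizing $\Lambda|X|-|\Gamma[X]|$ subject to $|X|\le2h$. Comparison with the empty set gives $|\Gamma[X]|\le\Lambda|X|$, so $|X|<h$ by~\eqref{eq:big}. All edges between $X$ and $V\setminus\Gamma[X]$ are blue, so $|X|<t+K$ by (S2). Comparison with $X\cup Y$ gives
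\begin{equation}\label{eq:exp}
|\Gamma[Y]\setminus X|\ge\Lambda|Y|\qquad\text{for all }Y\subseteq V\setminus X\text{ with }|Y|\le h\,.
\end{equation}

Suppose first that $|X|\le t-1$. For $D\supseteq X$ with $|D|\le t-1$ consider the submodular function $\varphi_D(Y)=|\Gamma[Y]\setminus D|-\Lambda|Y|$, where $Y\subseteq V\setminus X$ and $|Y|\le2h$. By~\eqref{eq:big} it is positive when $|Y|\ge h$, and by~\eqref{eq:exp} we have $\varphi_X\ge0$. Assume that $\varphi_D\ge0$. The sets on which $\varphi_D$ vanishes have fewer than $h$ elements, and by submodularity they are closed under union. Let $Y^*$ be the largest of them. Then $|\Gamma[Y^*]\cup D|\le\Lambda h+t<N$, and adding to $D$ a vertex outside $\Gamma[Y^*]\cup D$ keeps $\varphi_D$ non-negative. Starting from $X$, we thus reach a set $D$ with $|D|=t-1$ and $\varphi_D\ge0$. By Theorem~\ref{thm:exp} the red graph on the $n$ vertices outside $D$ is hamiltonian, a contradiction.

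Hence $t\le|X|<t+K$. Call a vertex of $X$ \emph{rich} if it has at least $\Lambda K$ red neighbors outside $X$. Let $Y_0$ be a largest set of rich vertices subject to $|Y_0|\le|X|-t+1$, and note that $|Y_0|\le K$. Put $X_0=X\setminus Y_0$ and $W=V\setminus X_0$. If $Y\subseteq W$ and $|Y|\le h$, then
$$|\Gamma[Y]\cap W|\ge\Lambda\max\{|Y\setminus Y_0|,|Y\cap Y_0|\}\ge(\kappa+1)|Y|\,,$$
so Theorem~\ref{thm:exp} applies to the red graph on $W$. Therefore $|W|\ne n$, which means that $|X_0|\ge t$ and that $X_0$ has no rich vertices. Thus each vertex of $X_0$ has at most $\Lambda K+K$ red neighbors in $W$. If $|X_0|=t$, then $|W|=n-1$, and a vertex of $X_0$ with two red neighbors in $W$ would close a Hamilton path between them to a red $C_n$. So $X_0$ is the required set.
\end{proof}

The second lemma produces cycles of prescribed length. Its proof is built on the exchange of two edges used in the proof of Ore's theorem.

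\begin{lemma}\label{l:blue}
Let $m\ge1$ be an integer, and let $X,W$ be disjoint sets of vertices of a graph $F$, with $x=|X|\ge10m$. Let $P\subseteq F$ be a union, possibly empty, of disjoint paths with ends in $X$ and with at most $m$ vertices in total. Let $X^\circ$ consist of the vertices of $X$ which are not inner vertices of these paths. Suppose that
\begin{enumerate}[label=\upshape(\alph*)]
\item for each set $A$ of $m$ vertices of $W$, at most $x/10$ vertices of $X$ have no neighbor in~$A$;
\item each vertex of $X^\circ$ has at least $10m$ neighbors in $W$;
\item for each $U\subseteq W$ with $|U|\le x+10m$, at most $m$ vertices of $X^\circ$ have fewer than $10m$ neighbors in $W\setminus U$.
\end{enumerate}
Then $F$ has a cycle containing $X$ and $P$ in which each segment between consecutive vertices of $X$ either lies in $P$, or has length two and its middle vertex in $W$.
\end{lemma}

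\begin{proof}
We maintain a cyclic order of $X$ in which some consecutive pairs are joined by internally disjoint paths, called \emph{links}. The other consecutive pairs are \emph{gaps}. At the start the links are the segments into which $X$ cuts $P$. These links are never changed, and all later ones have length two. A vertex of $W$ is \emph{free} if it lies on no current link.

Let $uv$ be a gap, with $v$ following $u$, and suppose that $u$ and $v$ have at least $2m$ free neighbors each. Take disjoint sets $A_u\subseteq\Gamma(u)$ and $A_v\subseteq\Gamma(v)$ of $m$ free vertices. Since $x/5+m+3<x$, by (a) there is a consecutive pair $u'v'$, with $v'$ following $u'$, which is disjoint from $\{u,v\}$, is not joined by a segment of $P$, and is such that $u'$ has a neighbor in $A_u$ and $v'$ has a neighbor in $A_v$. Replace the pairs $uv$ and $u'v'$ by $uu'$ and $vv'$, and link the new pairs through these neighbors. This step removes the gap $uv$, creates no new gap, and uses two free vertices.

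It remains to order the steps so that they can always be made. Call a vertex \emph{critical} if it belongs to a gap and has fewer than $8m$ free neighbors. Whenever there is a critical vertex, we remove a gap containing one. By (b), no vertex is critical at the start. Consider any moment at which no vertex is critical. During the next $2m+1$ steps each vertex in a gap keeps at least $8m-(4m+2)\ge2m$ free neighbors, so these steps can be made, as long as gaps remain. At most $x+m+4m+2$ vertices of $W$ lie on links at some time in this period. So by (c) at most $m$ vertices become critical in it, and they belong to at most $2m$ gaps. Hence after one of these steps there is again no critical vertex. By induction, all gaps are removed.
\end{proof}

Finally, we record how the bound $t+3$ on the degrees will be used.

\begin{fact}\label{f:fork}
Let $s\in X$, and let each vertex of $X$ have at most one red neighbor outside $X$. Suppose that $s$ has four neighbors outside $X$, any two of which have at least three common neighbors in $X\setminus\{s\}$. Then there is a blue path $uwsw'u'$ with $u,u'\in X$ and $w,w'\notin X$.
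\end{fact}

\begin{proof}
Three of the four neighbors are joined to $s$ in blue. If two of these had at most one blue neighbor each in $X\setminus\{s\}$, then one of their common neighbors would be joined to both in red. So two of the three have at least two blue neighbors each in $X\setminus\{s\}$.
\end{proof}

\section{Almost regular hosts}\label{sec:G}

Let $e(A,B)$ count the pairs $(a,b)\in A\times B$ which form edges. If $D=pM$ and $\sqrt M\le D\le0.9M$, then with probability $1-o(1)$ the random graph $G(M,p)$ satisfies
\begin{equation}\label{eq:jumb}
\deg v=D+O(D^{0.6}),\qquad e(A,B)=p|A||B|+O\big(\sqrt{D|A||B|}\big)
\end{equation}
for all $v,A,B$. The first estimate is Chernoff's bound, and for the second see~\cite[Section~2.2]{KS}. We correct the degrees by the following fact.

\begin{fact}\label{f:factor}
Let $H$ be a graph on $M$ vertices satisfying~\eqref{eq:jumb}, with $D$ large, and let $D^{-1/4}\le\theta\le1/2$. If integers $f(v)=\theta D+O(D^{0.6})$ have an even sum, then $H$ has a spanning subgraph with degrees $f(v)$.
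\end{fact}

\begin{proof}
By Tutte's theorem~\cite{T} we must show that, for all disjoint sets $S$ and $T$,
$$\sum_{v\in S}f(v)+\sum_{v\in T}(\deg v-f(v))-e(S,T)$$
is at least the number of components $Q$ of $H-S-T$ for which $\sum_{v\in Q}f(v)+e(Q,T)$ is odd. By~\eqref{eq:jumb}, each set $Q$ of at most $M/2$ vertices is left by at least $D|Q|/3$ edges. So $H$ is connected, which settles the case $S=T=\emptyset$. If $u=|S|+|T|\ge1$, it follows that $H-S-T$ has at most $6u+1$ components. The displayed expression equals
$$\theta\,e(S,V(H)\setminus T)+(1-\theta)\,e(T,V(H)\setminus S)+O(D^{0.6}u)\,.$$
The two edge counts here add up to $(1+o(1))Du-2e(S,T)\ge(1/2-o(1))Du$. So the expression is at least $\theta Du/3>6u+1$.
\end{proof}

\begin{lemma}\label{l:quasi}
If $d=pN$, where $p\le0.6$ is bounded away from zero, then there is an almost $d$-regular graph on $N$ vertices in which any $j\le3$ vertices have $p^jN+o(N)$ common neighbors, and $e(A,B)=p|A||B|+o(N^2)$ for all $A,B$.
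\end{lemma}

\begin{proof}
Take a typical $G(N,D/N)$ with $D=d+N^{0.9}$. Remove from it a subgraph with degrees $f(v)=\deg v-d$, lowering one value of $f$ by one if the parity requires it. The removed graph has maximum degree $o(N)$, so both properties are inherited.
\end{proof}

In sparser random graphs the common neighbors needed in Fact~\ref{f:fork} may not exist. We supply them by grouping the vertices into small cells.

\begin{lemma}\label{l:cells}
For each $a>0$ there is $K_a$ such that for each $\eta>0$ there is $C$ with the following property. If $N$ is large and $C\sqrt{N\log N}\le t\le N/100$, then some almost $(t+3)$-regular graph on $N$ vertices has a partition into cells of size $14$ or $15$ such that
\begin{enumerate}[label=\upshape(\Alph*)]
\item there is no $\eta t$-hole;
\item for each set $Z$, all but at most $K_a|Z|/t$ vertices $v$ satisfy
$$t|Z|/(30N)-at\le|\Gamma(v)\cap Z|\le16t|Z|/N+at\,;$$
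\item $|\Gamma(u)\cup\Gamma(v)|\ge1.01t$ for all $u\ne v$;
\item for each cell $Q$, every vertex which lies in $Q$ or has a neighbor in $Q$ is adjacent to all but at most two vertices of $Q$, and at least $t/3$ vertices are adjacent to the whole of $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M=\lceil N/15\rceil$, $D=2(t+3)/59$, and $p=D/M$. Put each pair from $[M]$ independently into a graph $H_0$ with probability $p$, into $H_1$ with probability $p$, and into neither otherwise. Let $H=H_0\cup H_1$. We may assume that $H_0$, $H_1$, and $H$ satisfy~\eqref{eq:jumb}, the last one with $2p$ and $2D$. By Chernoff's bound we may also assume that, for all $x\ne y$, at least $D$ neighbors of $x$ in $H$ lie outside $\Gamma_H[y]$. Finally, we may assume that $H_0$ has no $b$-hole for $b=\lfloor\eta t/30\rfloor$, since $M^{2b}(1-p)^{b^2}\to0$ when $C$ is large.

Let $V$ be $[M]\times[15]$ without the points $(i,i)$ for $i\le15M-N$. The first coordinate of a vertex gives its \emph{cell} and the second its \emph{layer}. Join two vertices if their cells are equal or adjacent in $H$. Then
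$$f(v)=\deg v-(t+3)=D/2+O(D^{0.6})\,.$$
For $i=1,\dots,14$ in turn, if $f$ has an odd sum on layer $i$, delete the edge between layers $i$ and $i+1$ inside a cell of size $15$ not used before, and update $f$. If the sum on the last layer is odd, lower one value of $f$ there by one. Each layer contains a copy of $H_1$, or of $H_1$ minus a vertex. Using Fact~\ref{f:factor}, remove from this copy a subgraph with degrees $f$. The resulting graph is almost $(t+3)$-regular.

Cells adjacent in $H_0$ are still completely joined. This gives (D). It also gives (A), because from the cells met by two sets of size $\eta t$ we can select two disjoint families of $b$ cells.

For (B), let $\bar Z$ be the set of cells met by $Z$, so that $|Z|/15\le|\bar Z|\le|Z|$. By~\eqref{eq:jumb}, all but $O(|\bar Z|/(a^2D))$ cells have at least $p|\bar Z|-aD$ neighbors in $\bar Z$ in $H_0$, and at most $2p|\bar Z|+aD$ in $H$. A vertex of such a cell has between $p|Z|/15-aD$ and $15(2p|Z|+aD+1)$ neighbors in $Z$, which implies (B).

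For (C) it is enough to show that $|\Gamma(u)\setminus\Gamma(v)|\ge D/3$. If $u$ and $v$ lie in different cells, this follows from the choice of $H$. If they share a cell, then $u$ is adjacent to the $f(v)$ vertices which were disconnected from $v$ in the layer of $v$.
\end{proof}

\section{Proof of Lemma~\ref{l:hub}}\label{sec:hub}

Let $L=6/\beta$ and $M=\lfloor N/(Lt)\rfloor$. If $c$ is small, then $N=n+t-1$ and $M$ is large. Split $V$ into \emph{clusters} $V_1,\dots,V_M$ with sizes between $Lt$ and $2Lt$. We define a graph $\Sigma$ on $[M]$ as a union of two graphs.

The first has bounded degree, has no $\beta M/4$-hole, and satisfies $|\Gamma[I]|\ge9\Lambda|I|$ whenever $|I|\le\beta M$. It is well known that a random regular graph of large constant degree has these properties.

The second is the dyadic graph known from range queries (cf.~\cite{AS}). It joins $j$ to all $i$ with $|i-j|<2^{\nu(j)}$, where $2^{\nu(j)}$ is the largest power of two dividing $j$. It has $O(M\log M)$ edges. In any interval of $[M]$, the element with the largest value of $\nu$ is adjacent to all the others. In particular, some $\rho\in[M]$ is adjacent to all other elements of $[M]$.

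We say that a vertex of $V_i$ \emph{sees} $V_j$ if $i=j$ or $ij\in\Sigma$. Let $G^*$ join each vertex to all other vertices of the clusters it sees. Then $e(G^*)=O(nt\log(n/t))$.

\begin{claim}\label{cl:see}
\leavevmode
\begin{enumerate}[label=\upshape(\roman*)]
\item If $A,B$ are disjoint sets of at least $\beta N$ vertices, then some cluster $V_j$ with $|V_j\cap B|\ge3t$ is seen by at least $2t$ vertices of $A$.
\item If $X\subseteq Z$, $t\le|X|\le\beta N$, and $|Z|\le\Lambda|X|$, then some cluster $V_j$ with $|V_j\setminus Z|\ge3t$ is seen by at least $\min\{|X|,2t\}$ vertices of $X$.
\end{enumerate}
\end{claim}

\begin{proof}
(i) The clusters with fewer than $3t$ vertices of $A$ contain at most $3tM\le\beta N/2$ of them. So at least $\beta M/4$ clusters contain at least $3t$ vertices of $A$ each, and the same holds for $B$. These two families of clusters intersect or are joined in $\Sigma$.

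(ii) If $|X|\le2t$, take $j=\rho$. Let $|X|>2t$. At most $2\Lambda|X|/(Lt)$ clusters have $|V_j\setminus Z|<3t$, so it suffices to show that more clusters than this are seen by $2t$ vertices of $X$. Call a cluster \emph{heavy} if it contains at least $2t$ vertices of $X$.

If at least half of $X$ lies in heavy clusters, choose $\lceil|X|/(4Lt)\rceil\le\beta M$ of them. Their closed neighborhood in $\Sigma$ has at least $9\Lambda|X|/(4Lt)$ elements, which is enough.

Otherwise count only the vertices of $X$ in clusters which are not heavy. Scan $[M]$ from left to right, closing an interval as soon as it holds at least $2t$ of them. Each interval holds fewer than $4t$, so we obtain at least $|X|/(8t)-1/2$ disjoint intervals, and each has a cluster seen by $2t$ vertices of $X$. The cluster $V_\rho$ is always such a cluster. So their number is at least $\max\{1,|X|/(8t)-1/2\}\ge|X|/(12t)>2\Lambda|X|/(Lt)$.
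\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:hub}]
Since $C_{2t}\subseteq K_{t,t}$, Claim~\ref{cl:see} shows that $G^*$ satisfies (S1) and (S2) with $K=0$. By Lemma~\ref{l:red}, $G^*\to(C_n,C_{2t})$, which proves the first part.

Now let $t/\log^3n\to\infty$ and fix $0<\eps<0.1$. Choose $q$ with $q\log n\to0$ and $q^3t\to\infty$, and put
$$m=\lceil qt/100\rceil,\qquad K=\lceil100L/q\rceil,\qquad K'=(\Lambda+2)K\,.$$
Both $K'$ and $\log n$ are $o(qm)$. With probability $1-o(1)$ the random graph $\cG=G(N,q)$ on $V$ has the following properties.
\begin{enumerate}[label=(R\arabic*)]
\item If $A,B$ are disjoint, $|A|=m$, and $|B|\ge\eps t/4$, then $e(A,B)\ge qm|B|/2$.
\item If $W\subseteq V_j$ and $|W|\ge t$, then fewer than $K$ vertices outside $W$ have fewer than $qt/2$ neighbors in $W$.
\item Every vertex has at least $2qt$ neighbors in $V_\rho$, and $e(\cG\cap G^*)=o(tN)$.
\end{enumerate}
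All three follow from Chernoff's bound. In (R1) it is enough to consider $|B|=b=\lceil\eps t/4\rceil$, and the failure probability is at most $N^{m+b}e^{-qmb/8}$. In (R2) it is at most $M2^{2Lt}N^Ke^{-Kqt/8}$.

Let $G$ be the union of $\cG\cap G^*$ and any graph with minimum degree at least $(1+\eps)t$ and at most $(1/2+\eps)tN$ edges. As $\eps$ is arbitrary, it remains to prove that $G\to(C_n,C_{2t})$.

Suppose that $|X|=t$, that $W\subseteq V_j\setminus X$ has at least $3t$ vertices, and that $F$ contains all edges of $\cG$ between $X$ and $W$ except at most $K'$ at each vertex of $X$. Then condition (a) of Lemma~\ref{l:blue} holds by (R1), and condition (c) holds by (R2). Condition (b) holds for each vertex with at least $qt/2$ neighbors in $W$ in $\cG$. In both parts of Claim~\ref{cl:see}, with $|X|\ge t+K$ in the second, we obtain at least $t+K$ vertices seeing $V_j$. By (R2) we may keep $t$ of them which satisfy (b). Hence $G$ satisfies (S1) and (S2).

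Consider a bad coloring of $G$. Take $t$ vertices from the set given by Lemma~\ref{l:red}. They form a set $X$ in which each vertex has at most $K'$ red neighbors outside $X$. Put $W=V_\rho\setminus X$, and call a vertex of $X$ \emph{special} if in $\cG$ it has fewer than $qt/2$ neighbors in $W$. By (R2) there are fewer than $K$ special vertices. If there is one, then $|X\cap V_\rho|\ge qt$ by (R3).

For each special $v$ we choose greedily a blue path $uwvw'u'$, where $w,w'\notin X$ and $u,u'\in X\cap V_\rho$ are not special, so that the paths are disjoint. This is possible. At each stage $v$ has a set $B$ of at least $\eps t/2$ unused blue neighbors outside $X$, and $X\cap V_\rho$ contains a set $A$ of $m$ unused vertices which are not special. By (R1) more than $mK'$ edges join $A$ to $B$, so one of them is blue. Lemma~\ref{l:blue}, applied to the blue graph with these paths as $P$, gives a blue $C_{2t}$, a contradiction.
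\end{proof}

\section{Proof of Lemma~\ref{l:sparse}}\label{sec:sparse}

Put $a=\beta/100$, and let $K_*=K_{a/4}$ be the constant from Lemma~\ref{l:cells}. Set
$$K=\lceil2\Lambda K_*\rceil,\qquad K'=(\Lambda+1)K,\qquad\eta=\frac a{100(K'+1)},\qquad c=\frac a{128}\,.$$
Then $N=n+t-1$. Let $G$ be the graph given by Lemma~\ref{l:cells} for $a/4$ and $\eta$.

\begin{claim}\label{cl:apply}
Let $X,W$ be disjoint sets with $|X|=t$. Let $F\subseteq G$ contain all edges of $G$ between $X$ and $W$ except at most $K'$ at each vertex of $X$. Let $P$ be empty or a path of $F$ on five vertices with ends in $X$. If each vertex of $X^\circ$ has at least $at$ neighbors in $W$ in $G$, then the assumptions of Lemma~\ref{l:blue} hold with $m=\lfloor at/30\rfloor$.
\end{claim}

\begin{proof}
Condition (b) is clear. For (a), split $A$ into $K'+1$ parts of at least $\eta t$ vertices. By (A), all but $(K'+1)\eta t\le t/10$ vertices of $X$ have a neighbor in $G$ in every part, and so have a neighbor in $A$ in $F$. For (c), note that $|U|\le2t$. By (B), all but $2K_*$ vertices have at most $32t^2/N+at/4\le at/2$ neighbors in $U$, and $at/2-K'\ge10m$.
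\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:sparse}]
We first verify the assumptions of Lemma~\ref{l:red}. Let $A,B$ be as in (S1). By (B), all but $K_*N/t$ vertices of $A$ have at least $\beta t/30-at/4\ge at$ neighbors in $B$. We apply Claim~\ref{cl:apply} to $t$ of them. Now let $X,Z$ be as in (S2), so that $|Z|\le N/100$. By (B), at least $|X|(1-\Lambda K_*/t)\ge t$ vertices of $X$ have at least $t/2$ neighbors outside $Z$, and Claim~\ref{cl:apply} applies again.

Suppose that $G$ has a bad coloring. Let $X$ be the set given by Lemma~\ref{l:red}, and let $W=V\setminus X$. Call a vertex of $X$ \emph{special} if it has fewer than $at$ neighbors in $W$. Since $|X|+2at<1.01t$, by (C) there is at most one special vertex. If $X$ had $t$ vertices which are not special, Claim~\ref{cl:apply} would give a blue $C_{2t}$. Hence $|X|=t$, there is a special vertex $s$, and each vertex of $X$ has at most one red neighbor in $W$.

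We check the remaining assumption of Fact~\ref{f:fork}. Let $Q$ be the cell of $s$. Suppose first that $s$ has four neighbors in $Q\cap W$. By (D), at least $t/3$ vertices are adjacent to the whole of $Q$. They are neighbors of $s$, so all but $at$ of them lie in $X\setminus\{s\}$, as required. Otherwise $|Q\cap W|\le4$ by (D). As $\deg s\ge t+3$, the vertex $s$ has four neighbors in $W$. By (D), any two of them have at least $10$ common neighbors in $Q$, and at least $5$ of these lie in $X\setminus\{s\}$.

Thus there is a blue path $uwsw'u'$ as in Fact~\ref{f:fork}. By Claim~\ref{cl:apply} it extends to a blue $C_{2t}$, a contradiction.
\end{proof}

\section{Proof of Lemma~\ref{l:dense}}\label{sec:dense}

Let $G$ be the graph from Lemma~\ref{l:quasi}, and let $p=d/N$. Suppose that $G$ has a bad coloring for infinitely many $n$. Passing to subsequences, we may assume that each quantity considered below is either $o(N)$ or $\Omega(N)$. We write $x\lesssim y$ for $x\le y+o(N)$, and $x\approx y$ for $x=y+o(N)$. Recall that $N\ge n+t-1$ and $d\ge t+3$, and that $N\ge4t-1$ when $n$ is odd.

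A pair of sets $(A,B)$ is \emph{almost red} if all but $o(N^2)$ edges of $G$ between them are red. A set $A$ is almost red if $(A,A)$ is. The same terms are used for blue.

\begin{claim}\label{cl:stab}
There is a partition $V=A\cup B$ of one of the following types.
\begin{enumerate}[label=\upshape(\Roman*)]
\item $|A|\approx t$, $|B|\approx n$, the pair $(A,B)$ is almost blue, and $B$ is almost red.
\item $n$ is even, $|A|\approx t$, $|B|\approx2t\approx n$, the pair $(A,B)$ is almost red, and $B$ is almost blue.
\item $n$ is odd, $|A|\approx|B|\approx2t$, the pair $(A,B)$ is almost red, and $A$ and $B$ are almost blue.
\end{enumerate}
\end{claim}

\begin{proof}
We use \L uczak's method of connected matchings~\cite{L} (see also~\cite{FL1,FL2}) in its standard form. For all $\delta,\eta>0$ there is $\xi>0$ such that the following holds for each fixed number of clusters and all large $N$. Take an equitable partition of an $N$-vertex graph into clusters, and join two clusters if they form a $\xi$-regular pair of density at least $\delta$. Suppose that a component of this reduced graph has a matching whose clusters contain at least $\ell+\eta N$ vertices, where $\ell\ge\eta N$. If $\ell$ is even or the component is not bipartite, then the graph contains $C_\ell$.

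Apply the Regularity Lemma to both colors, letting $\delta,\eta,\xi$ tend to zero slowly. A pair of clusters which is regular in both colors receives each color in which its density is at least $\delta$. By Lemma~\ref{l:quasi} it receives at least one. All but $o(N^2)$ edges of $G$ lie in pairs which received their color. The \emph{weight} $|S|$ of a set $S$ of clusters is the number of vertices in them. After discarding clusters of weight $o(N)$, each cluster is joined to all others apart from a set of weight $o(N)$. A matching in a blue component has weight $\lesssim2t$. A matching in a red component has weight $\lesssim n$, unless $n$ is odd and the component is bipartite.

We need one observation. Let a set of clusters of weight $w$ be split into parts with no red edges between them, let $u$ be the largest weight of a part, and let $w-u=\Omega(N)$. Then the blue graph on this set is connected, since each cluster is joined in blue to almost everything outside its part. Take a largest matching of edges between different parts. Apart from weight $o(N)$, the uncovered clusters lie in one part. If their weight is $\Omega(N)$, then every edge of the matching meets this part, since otherwise it could be replaced by two edges. So the matching has weight $\gtrsim\min\{w,2(w-u)\}$. Consequently, for every such splitting,
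\begin{equation}\label{eq:multi}
\min\{w,2(w-u)\}\lesssim2t\,.
\end{equation}

Suppose first that $n$ is odd and that a bipartite red component, with sides $A$ and $B$, has a matching of weight at least $n$. Then $|A|,|B|\gtrsim t$. There are no red edges inside $A$ or $B$, so $|A|,|B|\lesssim2t$ by~\eqref{eq:multi}. The set $T$ of remaining clusters sends only blue edges to $A\cup B$. If $|T|=\Omega(N)$, then the blue graph is connected. Matching a part of $T$ into $A$, and almost all the rest of $A$ and $B$ internally, we get weight $2t+\Omega(N)$, which is impossible. So $|T|\approx0$, and $N\ge4t-1$ gives $|A|\approx|B|\approx2t$. A blue edge between $A$ and $B$ would put a matching of weight $\approx4t$ in one blue component. So (III) holds.

From now on each matching in a red component has weight $\lesssim n$. Let $Y$ be the heaviest red component, and let $T$ be the set of the other clusters. As $N\gtrsim3t$, applying~\eqref{eq:multi} to the red components gives $|T|\lesssim t$. By the Tutte--Berge formula there is $S\subseteq Y$ such that
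$$2|S|+u_1\lesssim n\,,$$
where $u_1$ is the largest weight of a red component of $Y\setminus S$. We apply~\eqref{eq:multi} to the red components left after deleting $S$. Here $w\approx N-|S|$ and $u\le\max\{u_1,|T|\}$.

If $w\ge2t+\Omega(N)$, then $w-u\lesssim t$. So $u\ge t+\Omega(N)$, and $u=u_1$. Now
$$n-|S|\lesssim N-t-|S|\lesssim u_1\lesssim n-2|S|\,,$$
so $|S|\approx0$, $u_1\approx n$, and $N\approx n+t$. Let $B$ be the component of weight $u_1$, and let $A$ be the rest. Then $(A,B)$ is almost blue. If $B$ contained a blue matching of weight $\Omega(N)$, we could keep a small part of it and match almost all of $A$ into the rest of $B$. This would give weight $2t+\Omega(N)$ in one blue component. So the blue edges in $B$ are covered by clusters of weight $o(N)$, and (I) holds.

If $w\lesssim2t$, then
$$n/2\le n-t\lesssim N-2t\lesssim|S|\lesssim(n-u_1)/2\,.$$
Hence $n\approx2t$, $|S|\approx t$, $u_1\approx0$, and $N\approx3t$. In particular, $n$ is even. The set $B=Y\setminus S$ has weight $\approx2t-|T|\gtrsim t$ and is almost blue. If $|T|=\Omega(N)$, then matching $T$ into $S$ and $B$ internally gives weight $\approx2t+|T|$ in one blue component. So $|T|\approx0$. Likewise, a blue matching of weight $\Omega(N)$ between $S$ and $B$ could be extended inside $B$ to weight $2t+\Omega(N)$. So $(S,B)$ is almost red, and (II) holds.
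\end{proof}

Fix a constant $\gamma>0$, sufficiently small in terms of $c$ and $\eps$. The next claim adapts the results of Section~\ref{sec:tools} to the present setting. It also holds with the colors exchanged.

\begin{claim}\label{cl:tools}
\leavevmode
\begin{enumerate}[label=\upshape(\roman*)]
\item Let $W$ be almost red, $|W|\ge N/4$, and let each vertex of $W$ have $\gtrsim\gamma N$ red neighbors in $W$. Then $W$ contains a red cycle of any length $\ell\le|W|$ with $\ell\approx|W|$, and any two vertices of $W$ are joined by a red path spanning $W$.
\item Let $X,W$ be disjoint, $(X,W)$ almost blue, $|X|\ge t/2$, and $|W|\ge|X|+t/3$. Let $P$ be empty or a blue path on at most five vertices with ends in $X$. If each vertex of $X^\circ$ has $\gtrsim\gamma N$ blue neighbors in $W$, then Lemma~\ref{l:blue} applies to the blue graph.
\end{enumerate}
\end{claim}

\begin{proof}
(i) By Lemma~\ref{l:quasi}, the red graph on $W$ has no $h$-hole for $h=\gamma N/(4\kappa)$. Sets of at most $h$ vertices expand because of the minimum degree. Both facts survive the deletion of $o(N)$ vertices, so Theorem~\ref{thm:exp} applies.

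(ii) Take $m=\lfloor\gamma N/20\rfloor$. Condition (b) is assumed. For each $W'\subseteq W$ of size at least $m$, all but $o(N)$ vertices of $X$ have at least $p|W'|/2$ blue neighbors in $W'$. This gives (a). It also gives (c), because $|W\setminus U|\ge t/4$ and $pt/8\ge10m$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:dense}]
We consider the types of Claim~\ref{cl:stab} in turn.

\emph{Types {\upshape(I)} and {\upshape(II)}.} For type (I) put $(n',t')=(n,t)$. For type (II) exchange the colors and put $(n',t')=(2t,n/2)$. In both cases there is no red $C_{n'}$ and no blue $C_{2t'}$, the pair $(A,B)$ is almost blue, and $B$ is almost red. Moreover, $|A|\approx t'\approx t$, $|B|\approx n'$, and $N\ge n'+t'-1$, with equality only if $t'=t$.

Let $X$ be the set of vertices with fewer than $\gamma N$ red neighbors in $B$, and let $W=V\setminus X$. These sets differ from $A$ and $B$ in $o(N)$ vertices. By Claim~\ref{cl:tools}(i) we have $|W|\le n'-1$, so $|X|\ge t'$. Call a vertex of $X$ \emph{special} if it has fewer than $3\gamma N$ neighbors in $W$. The neighborhoods of two vertices cover $\approx(2p-p^2)N\ge1.4t$ vertices, so at most one vertex is special. The other vertices of $X$ have $\gtrsim2\gamma N$ blue neighbors in $W$, so by Claim~\ref{cl:tools}(ii) there are fewer than $t'$ of them.

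It follows that $|X|=t'=t$, that $|W|=n'-1$, and that there is a special vertex $s$. By Claim~\ref{cl:tools}(i), each vertex of $X$ has at most one red neighbor in $W$. The vertex $s$ has at least $d-(t-1)\ge4$ neighbors in $W$, and any two of them have $\gtrsim(p^3-3\gamma)N$ common neighbors in $X\setminus\{s\}$. Fact~\ref{f:fork} and Claim~\ref{cl:tools}(ii) now give a blue $C_{2t'}$, a contradiction.

\emph{Type {\upshape(III)}.} Here $N\approx4t$, so $n\lesssim3t$. We first show that
\begin{equation}\label{eq:odd}
\text{no red edge has at least $\gamma N$ red neighbors in $A$ at each of its ends.}
\end{equation}
Let $yz$ be such an edge. All but $o(N)$ vertices of $A$ have at least $\gamma N$ red neighbors in $B$. Choose a set $X$ of $(n-1)/2$ of them, avoiding $y$ and $z$, so that there is a red path $uyzu'$ with $u,u'\in X$. By Claim~\ref{cl:tools}(ii) with $W=B\setminus\{y,z\}$, this path extends to a red cycle of length $2|X|+1=n$. This proves~\eqref{eq:odd}, and the same holds with $B$ in place of $A$.

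All but $o(N)$ vertices of $B$ have at least $\gamma N$ red neighbors in $A$. So by~\eqref{eq:odd} no vertex has $\gamma N$ red neighbors in both $A$ and $B$. Now call a vertex \emph{special} if it has fewer than $3\gamma N$ neighbors in $A$ or in $B$. The other vertices can be split into sets $W_A$ and $W_B$, whose members have at least $2\gamma N$ blue neighbors in $A$ and in $B$, respectively. These sets differ from $A$ and $B$ in $o(N)$ vertices, so $|W_A|,|W_B|\le2t-1$ by Claim~\ref{cl:tools}(i). Hence there are at least $N-4t+2\ge1$ special vertices.

Any two vertices have more than $6\gamma N$ common neighbors. So we may assume that all special vertices have fewer than $3\gamma N$ neighbors in $B$. If there are at least $j$ of them, where $j\le3$, then counting the vertices adjacent to one of these $j$ gives
\begin{equation}\label{eq:union}
1-(1-p)^j\le1/2+9\gamma+o(1)\,.
\end{equation}
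If $n\ge3t+2$, then $N\ge4t+1$ and $p=1/4+o(1)$, and~\eqref{eq:union} fails for $j=3$. If $n=3t+1$, then $N=4t$ and $p\ge1-1/\sqrt2+\eps$, and~\eqref{eq:union} fails for $j=2$.

Finally, let $n\le3t$, so that $N=4t-1$ and $d=2t+1$. By~\eqref{eq:union} there is exactly one special vertex $s$, and so $|W_A|=|W_B|=2t-1$. By Claim~\ref{cl:tools}(i), a vertex outside one of these two sets has at most one blue neighbor in it. The vertex $s$ has at least two neighbors in $W_B$, so it has a red neighbor $w\in W_B$. Both $s$ and $w$ have at least $3\gamma N$ neighbors in $A$, and both lie outside $W_A$. So each has at least $\gamma N$ red neighbors in $A$, contrary to~\eqref{eq:odd}.
\end{proof}

\end{document}
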